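\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,bm}
\usepackage{fullpage,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheoremstyle{custom}{3pt}{3pt}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{custom}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IG}{\mathcal{G}}
\newcommand{\augIG}{\bm{\mathcal{G}}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\avg}{avg}

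\title{Exact and optimal escape rates for periodically and aperiodically driven flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Coherent sets of a noisy incompressible flow are commonly obtained from the sign of a slowly decaying solution of the Fokker--Planck equation. Froyland and Koltai showed that the escape rate from such a family of sets is at most the decay rate of the solution. We prove that the two rates are equal, for arbitrary time dependence of the flow and with no regularity assumption on the sets. In fact, the density of surviving particles is comparable to the positive part of the solution, uniformly in space and time. For periodic driving we then determine the lowest escape rate achievable by any two disjoint families of sets, periodic or not. It is the infimum of the decay rate given by the second eigenvalue of the time-augmented generator, taken over all nonnegative periodic killing potentials subtracted from that generator. The zero potential gives the bound of Froyland and Koltai. We construct smooth flows for which a potential improves this bound by an arbitrarily large factor.
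\end{abstract}


\section{Introduction}

A coherent set is a moving region of a flow that keeps its particles for a long time in spite of noise. We study such regions for the stochastic differential equation
\begin{equation}
dx_t=v(t,x_t)\,dt+\ep\,dw_t
\label{eq:sde}
\end{equation}
on a compact domain $X\subset\R^d$ with reflecting boundary, where $v$ is divergence-free, $\ep>0$, and $w_t$ is a Wiener process. The coherence of a family of sets $A=\{A_t\}_{t\ge0}$ is measured by the probability $S_A(t)$ that a uniformly distributed particle stays in the family up to time $t$. The exponential decay rate of $S_A$ is the \emph{escape rate} $E(A)$.

Extending discrete-time results of~\cite{FS10,FS13}, Froyland and Koltai~\cite{FK17} built coherent families from the transfer operators $\P_{s,t}$ of~\eqref{eq:sde}. They take a bounded function $f$ of mean zero and the \emph{nodal families} $A_t^\pm=\{\pm\P_{0,t}f\ge0\}$. Under a ``niceness'' condition on these sets they prove~\cite[Theorem~19]{FK17}
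\begin{equation}
E(A^\pm)\le-\Lambda(f),\qquad \Lambda(f):=\limsup_{t\to\infty}\frac1t\log\|\P_{0,t}f\|_1 .
\label{eq:FK}
\end{equation}
When $v$ has period $\tau$, the best bound of this form is $-\re\lambda_2(\augIG)$, where $\augIG$ is the generator on the time-augmented space $\tau S^1\times X$~\cite[Theorem~23]{FK17}. Froyland, Koltai and Stahn~\cite{FKS20} gave a finite-time version that does not need niceness. Chemnitz, Engel and Koltai~\cite{CEK24} extended the method to ergodic driving, and observed simulated survival probabilities decaying at rates close to their bounds. These results bound the escape from one side only.

\medskip
\emph{This paper answers two questions: how fast do particles actually leave the nodal families, and how much better can any other pair of disjoint families be?}
\medskip

First, we show that~\eqref{eq:FK} is always an equality, and that there is not even a subexponential loss:
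\[
C^{-1}\|\P_{0,t}f\|_1\le S_{A^\pm}(t)\le C\|\P_{0,t}f\|_1\qquad\text{for all }t\ge1 .
\]
This holds for every nonzero $f\in L^1$ of mean zero and for arbitrary time dependence of $v$. It follows from a pointwise estimate on the density of survivors (Theorem~\ref{thm:exact}). For periodic flows it identifies the real part of each decaying eigenvalue of $\augIG$, real or complex, with an exact escape rate (Corollary~\ref{cor:periodic}).

For time-homogeneous diffusions and real eigenfunctions, exit rates from nodal domains were identified with eigenvalues, under regularity hypotheses, by Huisinga, Meyn and Sch\"utte~\cite{HMS04}. For aperiodic driving there is no eigenvalue problem to use, and one has to control particles that start where $f$ is very small. Our estimate is a global parabolic relative of the elliptic boundary Harnack inequalities on nodal domains of Logunov and Malinnikova~\cite{LM16} and Lin and Lin~\cite{LL21}. As in those works, the geometry is controlled by doubling inequalities; we use those of Escauriaza, Fern\'andez and Vessella~\cite{EFV06}. The idea of comparing a killed semigroup with a positive solution that is rarely very small comes from the theory of intrinsic ultracontractivity~\cite{DS84}.

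Second, for periodic $v$ we consider the lowest joint escape rate $\kappa_*$ of two disjoint families, which may be arbitrarily irregular and need not be periodic. The construction of~\cite{FK17} gives $\kappa_*\le-\re\lambda_2(\augIG)$. In Theorem~\ref{thm:optimal} we prove
\begin{equation}
\kappa_*=\inf_{k\ge1}\ \inf_{V\ge0}\ \bigl(-\re\lambda_2(\augIG_k-V)\bigr),
\label{eq:introvar}
\end{equation}
where $\augIG_k$ is the augmented generator over $k$ periods and $V$ is a smooth function on $k\tau S^1\times X$. Nearly optimal families are given by the sign of the corresponding eigenfunctions.

For a self-adjoint elliptic operator and static sets, the optimal value for two sets is the second eigenvalue itself; see~\cite{HHT09}. Formula~\eqref{eq:introvar} replaces that principle in the non-reversible, time-dependent setting. One of its ingredients, that large potentials reproduce periodic problems on non-cylindrical domains, was developed for principal eigenvalues by Du and Peng~\cite{DP12} and Daners and Thornett~\cite{DT16}. The reduction from aperiodic to periodic families resembles the Berger--Wang formula for the joint spectral radius~\cite{BW92}.

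Finally, we show that the potential in~\eqref{eq:introvar} is needed. Proposition~\ref{prop:firstorder} gives a sign test under which a small potential already lowers the rate. In Theorem~\ref{thm:gain} we construct, on every domain and for every noise level and period, smooth flows for which $-\re\lambda_2(\augIG)$ is arbitrarily large while $\kappa_*$ stays bounded. The proofs are collected in the appendix.


\section{Survival in a time-dependent family of sets}

\subsection{The transfer operator}

We work throughout in the following setting, and take $0$ as the initial time.

\begin{assumption}\label{ass:standing}
\quad
\begin{enumerate}[(a)]
\item $X\subset\R^d$, $d\ge2$, is the closure of a bounded connected open set with $C^4$ boundary.
\item $v\in C^1([0,\infty)\times X,\R^d)$, and each $v(t,\cdot)$ is divergence-free and tangent to $\partial X$.
\end{enumerate}
\end{assumption}

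Let $m$ be normalized Lebesgue measure on $X$. We write $\langle g,h\rangle=\int gh\,dm$, and a star denotes the adjoint for this pairing. The Fokker--Planck operator of~\eqref{eq:sde} is $\IG_t=\frac{\ep^2}{2}\Delta-v(t,\cdot)\cdot\nabla$ with Neumann boundary conditions. A \emph{potential} is a smooth function $V\ge0$ on $[0,\infty)\times X$. We denote by $\P^V_{s,t}$ the solution operator of $\partial_tu=(\IG_t-V)u$, and put $\P_{s,t}=\P^0_{s,t}$. We use three standard facts; see~\cite{Fri64,Lie96,CK15}, and~\cite[Section~2.1]{FKS20} for the reversed dynamics.

\begin{enumerate}[(P1)]
\item For $s<t$, the operator $\P^V_{s,t}$ has a continuous, strictly positive kernel on $X\times X$. For $g\in L^1$, the function $(t,x)\mapsto\P^V_{s,t}g(x)$ is a $C^{1,2}$ solution on $(s,\infty)\times X$, and $\P^V_{s,t}g\to g$ in $L^1$ as $t\downarrow s$.
\item $\P_{s,t}$ preserves integrals and the constant function $\one$. For each $T$ there is a $C_T$ such that $\|\P_{s,t}g\|_\infty\le C_T(t-s)^{-d/2}\|g\|_1$ for $0\le s<t\le T$.
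\item If $x_s\sim m$, then $y_r=x_{t-r}$, $0\le r\le t-s$, is the reflected diffusion with drift $-v(t-r,\cdot)$ and noise level $\ep$. With $\hat\E_{t,x}$ the expectation for this diffusion started at $y_0=x$,
\[
\P^V_{s,t}g(x)=\hat\E_{t,x}\Bigl[g(y_{t-s})\exp\Bigl(-\int_0^{t-s}V(t-r,y_r)\,dr\Bigr)\Bigr].
\]
\end{enumerate}

\subsection{Escape rates}

\begin{definition}
A \emph{family} is a collection $A=\{A_t\}_{t\ge0}$ of subsets of $X$ whose graph $\{(t,x):x\in A_t\}$ is a Borel set. Its survival probability and escape rate are
\[
S_A(t)=\prob_{x_0\sim m}\bigl(x_r\in A_r\ \forall r\in[0,t]\bigr),\qquad E(A)=-\limsup_{t\to\infty}\frac1t\log S_A(t).
\]
\end{definition}

No continuity in $t$ is needed here. The set of paths that leave $A$ is a projection of a Borel set, so it is universally measurable. Survivors are transported by the operators
\[
\Q^A_{s,t}g(x)=\hat\E_{t,x}\bigl[g(y_{t-s});\ y_r\in A_{t-r}\ \forall r\in[0,t-s]\bigr].
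\]
Indeed, (P3) gives
\begin{equation}
\langle\Q^A_{s,t}g,h\rangle=\E_{x_s\sim m}\bigl[g(x_s)h(x_t);\ x_r\in A_r\ \forall r\in[s,t]\bigr].
\label{eq:Qdual}
\end{equation}
Thus $\Q^A_{0,t}g$ is the density at time $t$ of the particles that had initial density $g$ and have not left $A$, and $S_A(t)=\langle\Q^A_{0,t}\one,\one\rangle$. For $g\ge0$ we have $0\le\Q^A_{s,t}g\le\P_{s,t}g$. The Markov property gives $\Q^A_{s,t}=\Q^A_{r,t}\Q^A_{s,r}$ for $s<r<t$.


\section{Exact escape rates from nodal families}

\begin{definition}\label{def:nodal}
Let $f$ be a real, integrable Borel function, and put $u_0=f$ and $u_t=\P_{0,t}f$. A family $A$ is a \emph{nodal family of $f$} if
\[
\{u_t>0\}\subset A_t\subset\{u_t\ge0\}\qquad\text{for all }t\ge0 .
\]
\end{definition}

The families in~\eqref{eq:FK} are nodal families of $f$ and of $-f$. Our starting point is that, for the particular initial density $f^+=\max\{f,0\}$, the survivors can be described exactly. The inequality in the next lemma is a pointwise form of the estimate behind~\eqref{eq:FK}; we include a potential for later use.

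\begin{lemma}\label{lem:identity}
Let $f$ be as above, let $V$ be a potential, and put $u_0=f$, $u_t=\P^V_{0,t}f$. If $A_t\supset\{u_t>0\}$ for all $t\ge0$, then
\[
\Q^A_{s,t}u_s^+\ge u_t^+\qquad\text{for all }0\le s<t .
\]
If $V=0$ and $A$ is a nodal family of $f$, then equality holds.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:identity}.
\end{proof}

Our first main result says that, up to constant factors, the choice of initial density is forgotten after any positive time.

\begin{theorem}\label{thm:exact}
Let $f\in L^1$ be real and nonzero with $\int f\,dm=0$, and let $A$ be a nodal family of $f$. Let $g\in L^1$ be nonnegative, and positive almost everywhere on $\{f>0\}$. For every $t_0>0$ there is a $C<\infty$ such that
\begin{equation}
C^{-1}(\P_{0,t}f)^+\le\Q^A_{0,t}g\le C\,(\P_{0,t}f)^+\qquad\text{on }X,\text{ for all }t\ge t_0 .
\label{eq:pointwise}
\end{equation}
In particular, taking $g=\one$,
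\begin{equation}
\frac1{2C}\|\P_{0,t}f\|_1\le S_A(t)\le\frac C2\|\P_{0,t}f\|_1\quad(t\ge t_0),\qquad\text{and}\qquad E(A)=-\Lambda(f).
\label{eq:twosided}
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:exact}.
\end{proof}

The constant depends only on $X$, $\ep$, $f$, $g$, $t_0$ and the restriction of $v$ to $[0,t_0]$. Hence no recurrence, and not even boundedness, of $v$ is required as $t\to\infty$. The estimate also covers solutions that decay faster than exponentially or have no limiting rate.


\section{The augmented generator with a potential}
\label{sec:generator}

From now on $v$ is $\tau$-periodic. For $k\ge1$, let $\augIG_k=-\partial_\theta+\IG_\theta$ act on functions $\bm f(\theta,x)=f_\theta(x)$ on $k\tau S^1\times X$. Then $\augIG=\augIG_1$ is the augmented generator of~\cite{FK17}. Let $\V_k$ be the set of $k\tau$-periodic potentials.

For $V\in\V_k$, the equation $(\augIG_k-V)\bm f=\mu\bm f$ with Neumann conditions says that $e^{\mu t}f_t$ solves $\partial_tu=(\IG_t-V)u$, that is,
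\begin{equation}
\P^V_{0,t}f_0=e^{\mu t}f_t .
\label{eq:floquet}
\end{equation}
So, as in~\cite[Lemma~22 and Theorem~23]{FK17}, $\mu$ is an eigenvalue of $\augIG_k-V$ exactly when $e^{\mu k\tau}$ is an eigenvalue of $\P^V_{0,k\tau}$.

For a compact operator $R$, we list the nonzero eigenvalues $\lambda_1(R),\lambda_2(R),\dots$ by decreasing modulus and with algebraic multiplicity, and pad a finite list with zeros. By (P1) and the Krein--Rutman theorem, $\lambda_1(\P^V_{0,k\tau})$ is positive, simple and strictly dominant, and it has a continuous, strictly positive adjoint eigenfunction. We call an eigenvalue $\mu$ of $\augIG_k-V$ \emph{non-principal} if $e^{\mu k\tau}\ne\lambda_1(\P^V_{0,k\tau})$. We write $\re\lambda_2(\augIG_k-V)$ for the largest real part of a non-principal eigenvalue, and
\[
\gamma(V):=-\re\lambda_2(\augIG_k-V)=-\frac1{k\tau}\log\bigl|\lambda_2(\P^V_{0,k\tau})\bigr|\in(0,\infty].
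\]
For $V=0$, Theorem~\ref{thm:exact} has the following consequence.

\begin{corollary}\label{cor:periodic}
\quad
\begin{enumerate}[(a)]
\item Let $\augIG\bm f=\mu\bm f$ with $\re\mu<0$ and $\re f_0\ne0$. Every nodal family $A$ of $\re f_0$ satisfies
\[
C^{-1}e^{t\re\mu}\le S_A(t)\le Ce^{t\re\mu}\qquad(t\ge0)
\]
for some $C<\infty$. In particular $E(A)=-\re\mu$.
\item Every nodal family $A$ of a nonzero function of mean zero has $E(A)\ge\gamma(0)$.
\end{enumerate}
\end{corollary}
\begin{proof}
See Appendix~\ref{app:periodic}.
\end{proof}

\begin{remark}
Since $\bm f$ may be multiplied by $e^{i\vartheta}$, part~(a) covers all phases of the quasi-periodic families in~\cite[Remark~24]{FK17}. The simulated rates in~\cite[Section~7]{FK17} lie somewhat below $-\re\mu$. Those simulations test membership only on a time grid, which overlooks short excursions, so they do not measure quite the same quantity.
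\end{remark}


\section{Finding pairs with the lowest escape rate}

\subsection{A variational formula}

By Corollary~\ref{cor:periodic}(b), no choice of $f$ in~\eqref{eq:FK} gives a family with escape rate below $\gamma(0)$. We now allow all families. A single family can be the whole space, so the meaningful problem concerns pairs.

\begin{definition}
Two families $A,B$ are \emph{disjoint} if $A_t\cap B_t=\emptyset$ for all $t$. Their \emph{joint escape rate}, and the \emph{optimal escape rate} of the flow, are
\[
E(A,B)=-\limsup_{t\to\infty}\frac1t\log\min\{S_A(t),S_B(t)\},\qquad \kappa_*=\inf_{A,B\text{ disjoint}}E(A,B).
\]
\end{definition}

The minimum is taken before the limit so that both families must retain particles at the same times. For $k\tau$-periodic families one has $E(A,B)=\max\{E(A),E(B)\}$; see~\eqref{eq:radius} below.

\begin{theorem}\label{thm:optimal}
For a $\tau$-periodic vector field,
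\begin{equation}
\kappa_*=\inf_{k\ge1}\ \inf_{V\in\V_k}\gamma(V).
\label{eq:variational}
\end{equation}
More precisely:
\begin{enumerate}[(a)]
\item Let $V\in\V_k$ and $(\augIG_k-V)\bm f=\mu\bm f$, with $\mu$ non-principal and $\re f_0\neq0$. The disjoint families $A^\pm_t=\{\pm\re(e^{\mu t}f_t)>0\}$ satisfy $S_{A^\pm}(t)\ge ce^{t\re\mu}$ for some $c>0$ and all $t\ge0$.
\item If $A,B$ are disjoint and $k\tau$-periodic, then $\inf_{V\in\V_k}\gamma(V)\le E(A,B)$.
\item The infimum defining $\kappa_*$ is unchanged if it is restricted to pairs that are $k\tau$-periodic for some $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:optimal}.
\end{proof}

The survival probabilities in~(a) are those of the original process~\eqref{eq:sde}. The potential only serves to locate the sets, and they still come from an eigenvalue problem on augmented space.

\subsection{The gain from a potential}

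Killing always lowers the principal eigenvalue, but it can raise the real part of the second one. Whether a weak potential does so can be read from the forward and backward eigenfunctions.

\begin{proposition}\label{prop:firstorder}
Suppose that $\zeta=e^{\mu\tau}=\lambda_2(\P_{0,\tau})$ is nonzero and algebraically simple. Let $\augIG\bm f=\mu\bm f$ and $\P_{0,\tau}^*g_0=\zeta g_0$ with $\langle f_0,g_0\rangle=1$, and put $g_t=e^{-\mu(\tau-t)}\P^*_{t,\tau}g_0$. If $\re\bigl(f_t(x)g_t(x)\bigr)<0$ at some point of $(0,\tau)\times X$, then $\kappa_*\le\gamma(V)<\gamma(0)$ for some $V\in\V_1$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:firstorder}.
\end{proof}

So, when this eigenvalue is real and simple, its nodal pair can be optimal only if the forward and backward eigenfunctions never have opposite signs. The next result shows that the possible gain is unbounded.

\begin{theorem}\label{thm:gain}
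Fix $X$, $\ep$ and $\tau$. There is a $K<\infty$ such that for every $L<\infty$ one can find a smooth $\tau$-periodic vector field satisfying Assumption~\ref{ass:standing}, and a potential $V\in\V_1$, with
\[
\kappa_*\le\gamma(V)\le K\qquad\text{and}\qquad\gamma(0)\ge L .
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:gain}.
\end{proof}

For these flows every family in~\eqref{eq:FK} has escape rate at least $L$, by Corollary~\ref{cor:periodic}(b). The two families obtained from $\augIG-V$ have escape rates at most $K$.

\begin{remark}
The flows in Theorem~\ref{thm:gain} become faster as $L$ grows. We do not claim that the infimum in~\eqref{eq:variational} is attained, nor that $k=1$ always suffices.
\end{remark}


\appendix

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:identity}}\label{app:identity}

Fix $x\in X$ and $s<t$, put $T=t-s$, and define
\[
M_r=u_{t-r}(y_r)\exp\Bigl(-\int_0^rV(t-q,y_q)\,dq\Bigr),\qquad 0\le r\le T .
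\]
By (P2), $M_T$ is integrable under $\hat\E_{t,x}$. By (P3) and the Markov property, $M_r$ is the conditional expectation of $M_T$ given $(y_q)_{q\le r}$. This martingale is continuous on $[0,T)$ by (P1). It is almost surely continuous at $T$ by L\'evy's upward theorem, because $M_T$ is determined by $(y_q)_{q<T}$.

For $\eta\ge0$, optional stopping at the first time when $M_r\le-\eta$ gives
\[
\hat\E_{t,x}\bigl[M_T+\eta;\ \min M>-\eta\bigr]=(u_t(x)+\eta)^+ .
\]
We use this with $\eta=0$, and also let $\eta\downarrow0$, to obtain
\[
\hat\E_{t,x}[M_T;\ \min M>0]=u_t^+(x)=\hat\E_{t,x}[M_T;\ \min M\ge0].
\]
On $\{\min M>0\}$ the path stays in $A$ and $M_T\le u_s^+(y_T)$. So the left side is at most $\Q^A_{s,t}u_s^+(x)$. If $V=0$ and $A$ is nodal, every path staying in $A$ has $\min M\ge0$ and $M_T=u_s^+(y_T)$. So the right side is at least $\Q^A_{s,t}u_s^+(x)$. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

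We need the following result, which is~\cite[Theorems~2(1) and~3(1)]{EFV06} with time reversed. Here $B_r\subset\R^d$ is the ball of radius $r$ about the origin and $Z_r=[-r^2,0]\times B_r$.

\begin{theorem}[Escauriaza, Fern\'andez and Vessella]\label{thm:EFV}
Let $(a^{ij})$ be a symmetric, uniformly elliptic, Lipschitz matrix field on $\R^d$. Suppose that
\[
\Bigl|\partial_tu-\sum_{i,j}\partial_i(a^{ij}\partial_ju)\Bigr|\le M(|u|+|\nabla u|)\quad\text{in }Z_4,\qquad \int_{Z_4}u^2\le\Theta\int_{B_1}u(0,\cdot)^2 .
\]
There are $N$ and $r_*>0$, depending only on $d$, $M$, $\Theta$ and the ellipticity and Lipschitz constants, such that
\begin{align}
\int_{B_{2r}}u(0,\cdot)^2&\le N\int_{B_r}u(0,\cdot)^2&&(0<r\le\tfrac12),\label{eq:doubling}\\
\int_{Z_r}u^2&\le Nr^2\int_{B_r}u(0,\cdot)^2&&(0<r\le r_*).\label{eq:cylinder}
\end{align}
\end{theorem}

The next lemma is a consequence of the Muckenhoupt-type property of solutions found in~\cite{EFV06}. We give the proof because we need it up to the boundary and uniformly in time.

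\begin{lemma}\label{lem:sublevel}
Let $u_t=\P_{0,t}f$ and $0<a<b$, and suppose that $u_t\not\equiv0$ for every $t\in[a,b]$. Then there are $\alpha>0$ and $C<\infty$ such that
\[
m(\{|u_t|\le\delta\})\le C\delta^\alpha\qquad\text{for all }t\in[a,b],\ \delta>0 .
\]
\end{lemma}
\begin{proof}
\emph{Charts.} Near an interior point of $X$ we use translated Euclidean coordinates. Near a boundary point we use boundary normal coordinates $(z',z_d)$, where $z_d$ is the distance to $\partial X$; these are of class $C^3$. In them the equation reads
\[
\partial_tu=\sum_{i,j}\partial_i(a^{ij}\partial_ju)+\beta\cdot\nabla u,
\]
with $\beta$ bounded for $t\le b$, with $a^{ij}$ Lipschitz, and with $a^{id}=0$ for $i<d$. The boundary condition is $\partial_du=0$ on $\{z_d=0\}$. We extend $u$ and $a^{ij}$ evenly in $z_d$. The extended $u$ is still $C^{1,2}$, the coefficients are still Lipschitz, and the differential inequality of Theorem~\ref{thm:EFV} holds.

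So each point of $X$ is the origin of a chart in which this inequality holds on $(0,b]\times\overline{B}_{6\rho}$, for some $\rho>0$ with $16\rho^2<a$. We extend the coefficients to $\R^d$ by radial retraction. For $t\in[a,b]$ and $|z|\le\rho$ we can apply Theorem~\ref{thm:EFV} to $(r,\xi)\mapsto u(t+\rho^2r,z+\rho\xi)$, provided $u_t\not\equiv0$ on $B_\rho(z)$.

\emph{The function $u_t$ vanishes on no open set.} Fix $t\in[a,b]$ and let $O$ be the interior, relative to $X$, of $\{u_t=0\}$. In the chart at a point of $\overline O$ there is a $z$ with $|z|<\rho$ near which $u_t$ vanishes. Then $u_t\equiv0$ on $B_\rho(z)$, since otherwise iterating~\eqref{eq:doubling} would give a contradiction. This ball contains the origin, so $O$ is closed. As $X$ is connected and $u_t\not\equiv0$, the set $O$ is empty.

\emph{Uniform bounds.} Fix a chart. The integral $\int_{B_\rho(z)}u_t^2$ is positive and continuous in $(t,z)\in[a,b]\times\overline B_\rho$, so one value of $\Theta$ works for all these $(t,z)$. The local maximum estimate for parabolic equations~\cite[Chapter~VI]{Lie96}, followed by~\eqref{eq:cylinder}, gives for all small $r$
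\[
\sup_{B_r(z)}u_t^2\le Cr^{-d-2}\int_{t-4r^2}^t\int_{B_{2r}(z)}u^2\le C'r^{-d}\int_{B_{2r}(z)}u_t^2 .
\]
Let $R$ be a small cube near the origin and $R'$ one of its $2^d$ dyadic children. Take $z$ to be the centre of $R'$ and $r$ the diameter of $R$. A bounded number of applications of~\eqref{eq:doubling} replaces $B_{2r}(z)$ by a ball inside $R'$. Hence there are a cube $R_0$ centred at the origin and a $K\ge1$, both independent of $t\in[a,b]$, such that $w=u_t^2$ satisfies $\sup_Rw\le K\avg_{R'}w$ whenever $R\subset R_0$. In particular,
\begin{equation}
\sup_Rw\le K\avg_Rw,\qquad\avg_{R'}w\ge K^{-1}\avg_Rw .
\label{eq:cubes}
\end{equation}

\emph{Stopping cubes.} Given $R\subset R_0$, select its maximal dyadic subcubes on which the average of $w$ is less than $\frac12\avg_Rw$, and let $U$ be their union. Then $w\ge\frac12\avg_Rw$ almost everywhere on $R\setminus U$. The first inequality in~\eqref{eq:cubes} gives $|R|\le\frac12|U|+K|R\setminus U|$, so that $|U|\le(1-\frac1{2K})|R|$. By the second, the average of $w$ on each selected cube is at least $(2K)^{-1}\avg_Rw$. Starting from $R_0$ and repeating the selection inside the selected cubes, we find
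\[
\bigl|\{z\in R_0:\ w(z)<(2K)^{-n}\avg_{R_0}w\}\bigr|\le\bigl(1-\tfrac1{2K}\bigr)^n|R_0|\qquad(n\ge1).
\]
Since $\avg_{R_0}u_t^2$ is bounded below on $[a,b]$, this is the desired power bound on $R_0$. Finitely many such neighbourhoods cover $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Write $u_t=\P_{0,t}f$ and $\Q=\Q^A$. Decreasing $t_0$ strengthens the claim, so by (P1) we may assume that $u_t\not\equiv0$ for $t\le t_0$. Let $\alpha$ be the exponent of Lemma~\ref{lem:sublevel} for $[t_0/2,t_0]$, and put $r_k=t_0(1-2^{-k-1})$ for $k\ge0$.

Since $u_{r_k}\ge0$ on $A_{r_k}$, for every $\delta>0$ we have
\[
\one_{A_{r_k}}\le\delta^{-1}u_{r_k}^++\one_{\{|u_{r_k}|\le\delta\}} .
\]
We apply $\Q_{r_k,r_{k+1}}$, using Lemma~\ref{lem:identity} for the first term, and (P2) with Lemma~\ref{lem:sublevel} for the second. This gives
\begin{equation}
\Q_{r_k,r_{k+1}}\one\le\delta^{-1}u_{r_{k+1}}^++C_12^{kd/2}\delta^\alpha\one,
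\label{eq:onestep}
\end{equation}
with $C_1$ independent of $k$ and $\delta$. Put $\eta=2^{-1-d/(2\alpha)}$ and choose
\[
\delta=\delta_k=(\eta/C_1)^{1/\alpha}\,2^{-kd/(2\alpha)},
\]
so that the last term in~\eqref{eq:onestep} is $\eta\one$. Applying $\Q_{r_{k+1},t_0}$ and Lemma~\ref{lem:identity} once more yields
\[
\Q_{r_k,t_0}\one\le\delta_k^{-1}u_{t_0}^++\eta\,\Q_{r_{k+1},t_0}\one .
\]
We iterate this inequality. Since $\Q_{r_k,t_0}\one\le1$ and $\eta<1$, the remainder tends to zero, and
\[
\Q_{t_0/2,t_0}\one\le\sum_{k\ge0}\eta^k\delta_k^{-1}\,u_{t_0}^+=2(C_1/\eta)^{1/\alpha}u_{t_0}^+ .
\]
Combining this with (P2) on $[0,t_0/2]$, we obtain a constant $C_2$ such that
\begin{equation}
\Q_{0,t_0}h\le C_2\|h\|_1\,u_{t_0}^+\qquad\text{for all }0\le h\in L^1 .
\label{eq:upper}
\end{equation}
With $h=g$ this is the upper bound in~\eqref{eq:pointwise} at time $t_0$.

For the lower bound, note that $f^+\le Lg+(f-Lg)^+$ for every $L>0$. By the hypothesis on $g$ and dominated convergence, we can choose $L$ with $C_2\|(f-Lg)^+\|_1\le\frac12$. Lemma~\ref{lem:identity} and~\eqref{eq:upper} then give
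\[
u_{t_0}^+=\Q_{0,t_0}f^+\le L\,\Q_{0,t_0}g+\tfrac12u_{t_0}^+ ,
\]
so $\Q_{0,t_0}g\ge u_{t_0}^+/(2L)$.

The positive operator $\Q_{t_0,t}$ maps $u_{t_0}^+$ to $u_t^+$. It therefore carries both bounds to every $t>t_0$ with the same constants. Finally,~\eqref{eq:twosided} follows by integration, because $\int u_t\,dm=0$ implies $\int u_t^+\,dm=\frac12\|u_t\|_1$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:periodic}}\label{app:periodic}

Let $R$ be a real operator with $Rh=\zeta h$, where $\zeta\neq0$ and $\re h\ne0$. Then $R^n\re h=\re(\zeta^nh)$, and there is a $c>0$ with
\begin{equation}
c|\zeta|^n\le\|R^n\re h\|_1\le c^{-1}|\zeta|^n\qquad(n\ge0).
\label{eq:realpart}
\end{equation}
This is clear for real $\zeta$. Otherwise $\re h$ and $\operatorname{Im}h$ are linearly independent, so $\|\re(e^{i\vartheta}h)\|_1$ is a positive continuous function on the circle, which gives~\eqref{eq:realpart}.

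In part~(a), $\int f_0\,dm=0$ because $\P_{0,\tau}$ preserves integrals and $e^{\mu\tau}\ne1$. Theorem~\ref{thm:exact} and~\eqref{eq:realpart} prove the claim at the times $n\tau$, $n\ge1$. It extends to all $t$ because $S_A$ is nonincreasing and at most $1$.

For part~(b), the spectral radius of $\P_{0,\tau}$ on functions of mean zero is $|\lambda_2(\P_{0,\tau})|$, and $\|\P_{0,t}f\|_1$ is nonincreasing. Hence $E(A)=-\Lambda(f)\ge\gamma(0)$. \qed

\subsection{Proof of Theorem~\ref{thm:optimal}}\label{app:optimal}

Part~(a) gives ``$\le$'' in~\eqref{eq:variational}, since $\re f_0\ne0$ can be arranged by multiplying $\bm f$ by $i$. Parts~(b) and~(c) give ``$\ge$''.

From here on, operator norms are taken in $L^2$. We use the standard fact that $|\lambda_j(R)|$ is continuous in $R$, for the norm topology on compact operators; see~\cite[Section~IV.3]{Kat95}.

\paragraph{Proof of (a).}
Put $T=k\tau$ and $u_t=\re(e^{\mu t}f_t)$. By~\eqref{eq:floquet}, $u_t=\P^V_{0,t}u_0$, and by~\eqref{eq:realpart}, $\|u_{nT}\|_1\ge ce^{nT\re\mu}$. Let $\psi$ be the strictly positive, continuous eigenfunction of $(\P^V_{0,T})^*$. As $\mu$ is non-principal, $\langle f_0,\psi\rangle=0$. Hence $\langle u_{nT}^+,\psi\rangle=\langle u_{nT}^-,\psi\rangle=\frac12\langle|u_{nT}|,\psi\rangle$, where $u^-=(-u)^+$. Lemma~\ref{lem:identity}, applied to $\pm u_0$, now gives
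\[
\|u_0\|_\infty\,S_{A^\pm}(nT)\ge\|u_{nT}^\pm\|_1\ge\frac{\min\psi}{2\max\psi}\,\|u_{nT}\|_1 .
\]
Monotonicity of $S_{A^\pm}$ extends the bound to all times. \qed

\paragraph{Proof of (b).}
Put $T=k\tau$ and $Q_A=\Q^A_{0,T}$. Then $S_A(nT)=\langle Q_A^n\one,\one\rangle\le\|Q_A^n\|$. By (P2), $|Q_Ag|\le C\|g\|_1$, and using this twice gives $\|Q_A^{n+2}\|\le C^2S_A(nT)$. The spectral radius formula therefore yields
\begin{equation}
\lim_{t\to\infty}\frac1t\log S_A(t)=\frac1T\log|\lambda_1(Q_A)|,\qquad e^{-TE(A,B)}=\min\{|\lambda_1(Q_A)|,|\lambda_1(Q_B)|\}.
\label{eq:radius}
\end{equation}

For a functional $0\le\Xi\le1$ of the path $(x_t)_{0\le t\le T}$, define an operator $R_\Xi$ by
\[
\langle R_\Xi g,h\rangle=\E_{x_0\sim m}[g(x_0)h(x_T)\,\Xi].
\]
By (P2), $R_\Xi$ has a kernel bounded by a constant independent of $\Xi$, so it is compact. The $L^1$ distance between the kernels of $R_\Xi$ and $R_{\Xi'}$ is at most $\E|\Xi-\Xi'|$. Estimating the Hilbert--Schmidt norm, we get
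\begin{equation}
\|R_\Xi-R_{\Xi'}\|^2\le C\,\E|\Xi-\Xi'| .
\label{eq:HS}
\end{equation}
By~\eqref{eq:Qdual} and (P3), both $Q_A$ and $\P^V_{0,T}$ are of this form.

We first reduce to compact graphs. By inner regularity, the set of paths on $[0,T]$ that stay in $A$ contains a compact set $\mathcal K\subset C([0,T],X)$ of almost the same probability. The set $\{(t\bmod T,\omega(t)):t\in[0,T],\ \omega\in\mathcal K\}$ is compact in $TS^1\times X$, and it is the graph of a periodic subfamily $A'$ of $A$. All paths in $\mathcal K$ stay in $A'$, so~\eqref{eq:HS} makes $Q_{A'}$ as close to $Q_A$ as we wish. The same applies to $B$. By~\eqref{eq:radius} and continuity of $|\lambda_1|$, we may thus assume that $A$ and $B$ have disjoint compact graphs in $TS^1\times X$.

Choose $W\in\V_k$ whose zero set is exactly the union of these two graphs. A continuous path that stays in the union stays in one of them, because $[0,T]$ is connected. Hence, as $n\to\infty$,
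\[
\exp\Bigl(-n\int_0^TW(t,x_t)\,dt\Bigr)\longrightarrow\one_{\{x\text{ stays in }A\}}+\one_{\{x\text{ stays in }B\}},
\]
and~\eqref{eq:HS} gives $\P^{nW}_{0,T}\to Q_A+Q_B$ in norm. Now $Q_A=\one_{A_0}Q_A\one_{A_0}$ and $Q_B=\one_{B_0}Q_B\one_{B_0}$ with $A_0\cap B_0=\emptyset$, so the sum is direct. Consequently
\[
\lim_{n\to\infty}|\lambda_2(\P^{nW}_{0,T})|=|\lambda_2(Q_A+Q_B)|\ge\min\{|\lambda_1(Q_A)|,|\lambda_1(Q_B)|\}=e^{-TE(A,B)},
\]
which is the claim. \qed

\medskip

For part~(c) we cut a long piece out of a given pair and join its end to its beginning. Two lemmas keep the cost of the joint independent of the length of the piece. A \emph{ball pair} is an ordered pair of disjoint closed balls in the interior of $X$.

\begin{lemma}\label{lem:balls}
For every $K\ge1$ there are a finite set $\mathcal D$ of ball pairs and a $c\in(0,1)$ with the following property. For any two probability densities $p,p'\le K$, some $(D,D')\in\mathcal D$ has $\int_Dp\,dm\ge c$ and $\int_{D'}p'\,dm\ge c$.
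\end{lemma}
\begin{proof}
Choose $r$ so small that the layer $\{\operatorname{dist}(\cdot,\partial X)<2r\}$ and every ball of radius $3r$ have measure at most $1/(4K)$. Cover the rest of $X$ by $N$ closed balls of radius $r$ centred in it, and let $\mathcal D$ consist of the disjoint pairs among them. One ball $D$ has $p$-mass at least $1/(2N)$. The balls meeting $D$ lie in the concentric ball of radius $3r$. So the other balls together have $p'$-mass at least $\frac12$, and one of them has $p'$-mass at least $1/(2N)$.
\end{proof}

\begin{lemma}\label{lem:tubes}
For any ball pairs $(D,D')$ and $(F,F')$ there are disjoint families $U,U'$ on $[0,\tau]$ and a $c_1\in(0,1)$ such that, for all $g\ge0$,
\[
\Q^U_{0,\tau}g\ge c_1\langle g,\one_D\rangle\one_F,\qquad\Q^{U'}_{0,\tau}g\ge c_1\langle g,\one_{D'}\rangle\one_{F'} .
\]
\end{lemma}
\begin{proof}
Since $d\ge2$, the ordered pairs of distinct interior points of $X$ form a connected open set. By shrinking the balls, moving their centres, and expanding them again, we join $(D,D')$ to $(F,F')$ by ball pairs whose centres and radii depend smoothly on $t\in[0,\tau]$. Let $U_t,U_t'$ be slightly larger concentric open balls, with closures still disjoint and interior.

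A smooth time-dependent translation and dilation maps $U_t$ to a fixed ball. It turns the process killed on leaving $U$ into a nondegenerate diffusion with $C^1$ coefficients, killed on the boundary of that ball. The Dirichlet Green function is continuous and strictly positive in the interior~\cite[Chapter~3]{Fri64}. So the kernel of $\Q^U_{0,\tau}$ is bounded below on the compact set $D\times F$. The same holds for $U'$.
\end{proof}

\paragraph{Proof of (c).}
Let $A,B$ be disjoint, let $E(A,B)<\kappa<\infty$, and fix $\eta\in(0,\frac12)$. Let $C_0\ge1$ bound the kernel of $\P_{0,\tau}$, and put $K=C_0e^{3\kappa\tau/\eta}$. Take $\mathcal D$ and $c$ from Lemma~\ref{lem:balls}. Let $c_1$ be the smallest of the constants of Lemma~\ref{lem:tubes} over $\mathcal D\times\mathcal D$.

As survival probabilities are nonincreasing, there are arbitrarily large $n$ with
\[
S_A(n\tau)\ge e^{-\kappa n\tau},\qquad S_B(n\tau)\ge e^{-\kappa n\tau}.
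\]
Put $\ell=\lceil\eta n\rceil$, and take such an $n$ so large that $n>2\ell$ and $c^2\ge e^{-\kappa n\tau}$.

\emph{The end of the piece.} Let $a_j=S_A(j\tau)$ and $b_j=S_B(j\tau)$. The product of the numbers $a_jb_j/(a_{j-1}b_{j-1})$ over $n-\ell<j\le n$ is at least $e^{-2\kappa n\tau}$. Both sequences are nonincreasing, so for one such $j$ both $a_j/a_{j-1}$ and $b_j/b_{j-1}$ are at least $e^{-2\kappa\tau/\eta}$. For this $j$,
\[
\Q^A_{0,j\tau}\one\le C_0a_{j-1}\le Ka_j,\qquad\Q^B_{0,j\tau}\one\le Kb_j .
\]
These functions have integrals $a_j$ and $b_j$. Lemma~\ref{lem:balls} gives $(D,D')\in\mathcal D$ with
\[
\langle\Q^A_{0,j\tau}\one,\one_D\rangle\ge ce^{-\kappa n\tau},\qquad\langle\Q^B_{0,j\tau}\one,\one_{D'}\rangle\ge ce^{-\kappa n\tau}.
\]

\emph{The beginning of the piece.} For $0\le i\le\ell$, let $h_i=(\Q^A_{i\tau,j\tau})^*\one_D$ and $a_i'=\int h_i\,dm$. Define $b_i'$ in the same way from $B$ and $D'$. The number $a'_i$ is the probability that the process started from $m$ stays in $A$ during $[i\tau,j\tau]$ and ends in $D$. So $a_i'$ and $b_i'$ are nondecreasing and at most $1$, and $a_0'b_0'\ge e^{-3\kappa n\tau}$. As before, for some $i<\ell$ both $a_i'/a_{i+1}'$ and $b_i'/b_{i+1}'$ are at least $e^{-3\kappa\tau/\eta}$. Then $h_i\le C_0a_{i+1}'\le Ka_i'$, and likewise for $B$. Lemma~\ref{lem:balls} gives $(F,F')\in\mathcal D$ with
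\begin{equation}
\langle\Q^A_{i\tau,j\tau}\one_F,\one_D\rangle\ge c^2e^{-\kappa n\tau},\qquad\langle\Q^B_{i\tau,j\tau}\one_{F'},\one_{D'}\rangle\ge c^2e^{-\kappa n\tau}.
\label{eq:piece}
\end{equation}

\emph{Closing up.} Put $k=j-i+1\ge n-2\ell$, and let $U,U'$ be as in Lemma~\ref{lem:tubes}. Define a $k\tau$-periodic family by
\[
\tilde A_t=\begin{cases}A_{t+i\tau},&0\le t\le(k-1)\tau,\\ U_{t-(k-1)\tau},&(k-1)\tau<t<k\tau,\end{cases}
\]
and define $\tilde B$ from $B$ and $U'$ in the same way. These families are disjoint. The function $g=\one_{F\cap A_{i\tau}}$ satisfies $\Q^A_{i\tau,j\tau}g=\Q^A_{i\tau,j\tau}\one_F$, so it is nonzero by~\eqref{eq:piece}. Periodicity of $v$, Lemma~\ref{lem:tubes} and~\eqref{eq:piece} give
\[
\Q^{\tilde A}_{0,k\tau}\,g\ \ge\ \one_{A_{i\tau}}\,\Q^U_{0,\tau}\,\Q^A_{i\tau,j\tau}\one_F\ \ge\ c_1c^2e^{-\kappa n\tau}g .
\]
Iterating, and arguing in the same way for $\tilde B$, we conclude that
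\[
E(\tilde A,\tilde B)\le\frac{\kappa n\tau-\log(c_1c^2)}{(n-2\ell)\tau}.
\]
Neither $c$ nor $c_1$ depends on $n$, so the right side tends to $\kappa/(1-2\eta)$ as $n\to\infty$. It remains to let $\eta\downarrow0$ and $\kappa\downarrow E(A,B)$. \qed

\subsection{Proof of Proposition~\ref{prop:firstorder}}\label{app:firstorder}

By continuity, there is a nonzero $W\in\V_1$ supported where $\re(f_tg_t)<0$. By Duhamel's formula, $\eta\mapsto\P^{\eta W}_{0,\tau}$ is analytic, with derivative $-\int_0^\tau\P_{t,\tau}W(t,\cdot)\P_{0,t}\,dt$ at $\eta=0$. The simple eigenvalue $\zeta$ therefore continues analytically~\cite[Section~VII.1]{Kat95}, and
\[
\zeta'(0)=-\int_0^\tau\bigl\langle W(t,\cdot)\P_{0,t}f_0,\P_{t,\tau}^*g_0\bigr\rangle\,dt=-\zeta\int_0^\tau\!\!\int_XWf_tg_t\,dm\,dt .
\]
Thus $\re(\zeta'(0)/\zeta)>0$, and $|\zeta(\eta)|>|\zeta|$ for small $\eta>0$. For such $\eta$ the principal eigenvalue is close to $1>|\zeta|$, so it differs from $\zeta(\eta)$. Hence $\gamma(\eta W)<\gamma(0)$, and Theorem~\ref{thm:optimal} gives $\kappa_*\le\gamma(\eta W)$. \qed

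\subsection{Proof of Theorem~\ref{thm:gain}}\label{app:gain}

Each period of the flow will consist of a short burst of thorough stirring, followed by rest. The stirring removes all slowly decaying modes. However, it returns a fixed fraction of any ball to that ball, and this is enough for survival.

Let $b$ be a smooth divergence-free field with compact support in $(0,1)\times\operatorname{int}X$, and let $(\Phi_r)_{0\le r\le1}$ be its flow. Let $\mathcal U$ be the set of all unitary operators $Ug=g\circ\Phi_1^{-1}$ on $L^2$ that arise in this way, and put $\Pi g=\langle g,\one\rangle\one$. The following is a variant of classical results on approximation by volume-preserving diffeomorphisms; compare~\cite{BG03}.

\begin{lemma}\label{lem:stir}
There is a sequence in $\mathcal U$ that converges to $\Pi$ in the weak operator topology.
\end{lemma}
\begin{proof}
The set $\mathcal U$ is closed under products, by concatenating flows. So is its weak closure $\overline{\mathcal U}$, because multiplication is weakly continuous in each factor. This topology is metrizable on bounded sets, so it suffices to show that $\Pi\in\overline{\mathcal U}$.

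Take a ball $B=B_\rho(z)$ with closure in the interior of $X$, and two indices $i\ne j$. Let $\omega$ be smooth, with $\omega'<0$ on $[0,\rho^2)$ and $\omega=0$ on $[\rho^2,\infty)$. Rotating each $x$ about $z$ in the $(i,j)$-plane by the angle $\omega(|x-z|^2)$ defines some $U\in\mathcal U$. On the $l$-th angular Fourier mode in $B$, the operator $U^n$ multiplies by $\exp(-\mathrm{i}nl\,\omega(|x-z|^2))$. By the Riemann--Lebesgue lemma, $U^n$ converges weakly to the orthogonal projection $\Pi_{B,i,j}$ onto the functions that are invariant in $B$ under these rotations. So $\Pi_{B,i,j}\in\overline{\mathcal U}$.

If two orthogonal projections $\Pi_1,\Pi_2$ belong to $\overline{\mathcal U}$, then so does the projection onto the intersection of their ranges, since it equals $\lim_n(\Pi_1\Pi_2)^n$ by von Neumann's theorem. Passing to a decreasing limit, we find that $\overline{\mathcal U}$ contains the projection onto the common range of all $\Pi_{B,i,j}$ for which $B$ has rational centre and radius.

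A function $g$ in this common range satisfies $(x_i-z_i)\partial_jg=(x_j-z_j)\partial_ig$ in $B$, in the sense of distributions. Subtracting these equations for two balls whose centres differ only in the $i$-th coordinate gives $\partial_jg=0$ on their intersection. Such intersections cover the interior of $X$, so $g$ is constant. The projection is therefore $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gain}]
Fix two open balls $D_1,D_2$ with disjoint closures in the interior of $X$. Let $H_t$ be the semigroup of $\frac{\ep^2}2\Delta$ on $X$ with Neumann conditions. Let $H^i_t$ be its semigroup on $D_i$ with Dirichlet conditions, extended by zero. Put
\[
q_i=\langle H^i_\tau\one,\one\rangle>0,\qquad K=1-\frac1\tau\log\min\{q_1,q_2\}.
\]
Let $U\in\mathcal U$ come from a field $b$ with flow $\Phi_r$, and let $0<\delta<\tau$. Define $v$ and two families $A^1,A^2$, all $\tau$-periodic, by
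\[
\begin{aligned}
v(t,\cdot)&=\delta^{-1}b(t/\delta,\cdot),&\quad A_t^i&=\Phi_{t/\delta}(D_i)&\quad&\text{for }0\le t<\delta,\\
v(t,\cdot)&=0,&A_t^i&=D_i&&\text{for }\delta\le t<\tau .
\end{aligned}
\]
The field $v$ is smooth and satisfies Assumption~\ref{ass:standing}, and the two families are disjoint.

The process $(x_{\delta r})_{0\le r\le1}$ has drift $b$ and noise level $\ep\sqrt\delta$. For interior $x_0$, the orbit $\Phi_r(x_0)$ stays away from $\partial X$. Gronwall's inequality then shows that $\sup_r|x_{\delta r}-\Phi_r(x_0)|\to0$ in probability as $\delta\to0$. If $x_0\in D_i$, the orbit also keeps a positive distance from the complement of $\Phi_r(D_i)$. Moreover, $\Phi_1(x_0)\notin\partial D_i$ for almost every $x_0$. Testing~\eqref{eq:Qdual} with continuous functions, we obtain the weak operator limits
\[
\P_{0,\delta}\to U,\qquad\Q^{A^i}_{0,\delta}\to\one_{D_i}U\one_{D_i}\qquad(\delta\to0).
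\]

Put $\sigma=(\tau-\delta)/2$. The period maps $\P_{0,\tau}=H_{2\sigma}\P_{0,\delta}$ and $\Q^{A^i}_{0,\tau}=H^i_{2\sigma}\Q^{A^i}_{0,\delta}$ have the same nonzero eigenvalues, with multiplicities, as
\[
H_\sigma\P_{0,\delta}H_\sigma\qquad\text{and}\qquad H^i_\sigma\Q^{A^i}_{0,\delta}H^i_\sigma ,
\]
respectively. The heat operators are compact and norm-continuous at positive times, and multiplication by compact operators on both sides turns bounded weak convergence into norm convergence. So, as $\delta\to0$, these operators converge in norm to $H_{\tau/2}UH_{\tau/2}$ and $H^i_{\tau/2}UH^i_{\tau/2}$. Along the sequence of Lemma~\ref{lem:stir}, the latter converge in norm to
\[
H_{\tau/2}\Pi H_{\tau/2}=\Pi\qquad\text{and}\qquad H^i_{\tau/2}\Pi H^i_{\tau/2}.
\]
Both limits have rank one, and the nonzero eigenvalue of the second is $q_i$. We can therefore choose first $U$ and then $\delta$ so that
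\[
|\lambda_2(\P_{0,\tau})|\le e^{-L\tau},\qquad|\lambda_1(\Q^{A^i}_{0,\tau})|>e^{-K\tau}\quad(i=1,2).
\]
The first inequality says that $\gamma(0)\ge L$. The second gives $E(A^1,A^2)<K$ by~\eqref{eq:radius}. Theorem~\ref{thm:optimal}(b) now provides $V\in\V_1$ with $\gamma(V)\le K$, and $\kappa_*\le\gamma(V)$ by~\eqref{eq:variational}.
\end{proof}


\end{document}
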